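\documentclass[aps,prb,preprint,amsmath,amssymb]{revtex4-2}
\begin{document}
\def\Ai{\mathop{\rm Ai}\nolimits}
\def\Bi{\mathop{\rm Bi}\nolimits}
\def\Tr{\mathop{\rm Tr}\nolimits}

\title{Tunneling between Nodes and Residual Conductivity\\
in a $D$-wave Superconductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the {\em quasi-one-dimensional} regime of impurity scattering in a
two-dimensional $d$-wave superconductor with vertex corrections included. The
impurities are smooth and may have any strength, up to the unitary limit. The
current relaxes by {\em tunneling along the Fermi surface} from one node to the
next, and the residual dc conductivity is $\sigma=C\sigma_0e^{S}$. Here
$\sigma_0$ is the universal value, $C$ is a pure number between $0.41$ and
$0.54$, and the action $S$ is given explicitly by the gap and the normal state
cross section. For frequent collisions
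$S=1.198\,(2\Delta_0\tau_{tr})^{1/2}\propto n_{imp}^{-1/2}$. The residual
density of states grows as $n_{imp}^{1/3}$. Weak large angle scattering cuts off
the exponential and gives a conductivity inversely proportional to its rate.
\end{abstract}

\maketitle

In this note I will calculate {\em the residual dc conductivity of a $d$-wave
superconductor with wide impurities}, keeping the vertex corrections. The regime
of interest is the quasi-one-dimensional one introduced by Balatsky, Rosengren
and Altshuler~\cite{Bal}.

For point impurities the conductivity at $T=0$ takes Lee's universal value
$\sigma_0=e^2v_F/\pi^2v_1$~\cite{Lee}, where $v_1$ is the slope of the gap at the
node and $\hbar=1$. In Ref.~\cite{Bal} a finite range $\lambda$ was represented
by a momentum cutoff in the bare bubble. This gave
$\sigma/\sigma_0=[1+(\gamma\lambda/2v_1)^2]^{-1/2}$, with $\gamma$ the damping at
the node. For $v_1/\lambda\ll\gamma$ that expression falls as $1/n_{imp}$ and
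lies below both $\sigma_0$ and the normal state value. Durst and Lee~\cite{DL}
later showed that ladder corrections {\em raise} $\sigma$. In the Born limit
their factor is $[(V_1^2+2V_2^2+V_3^2)/(2V_2^2+2V_3^2)]^2$, independent of
concentration, where $V_{1,2,3}$ are the amplitudes for scattering to the same,
adjacent and opposite node. Their theory and its extension~\cite{NH} treat the
potential as constant over each node, which is the opposite limit
$v_1/\lambda\gg\gamma$. If scattering out of a node is dropped altogether,
$\sigma$ is infinite~\cite{IF}. The full angular equations have been solved
numerically for particular potentials, both for the spectrum~\cite{ZHS,Rieck}
and, with Born extended defects, for the conductivity~\cite{Broun}. As far as I
know, the law that governs $\sigma$ at $v_1/\lambda\ll\gamma$ has not been
obtained in a conserving theory.

i)~We take a circular Fermi surface and $\Delta=\Delta_0\sin2\phi$, so that
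$v_1=2\Delta_0/k_F$. Let $w(\alpha)$ be the normal state rate of scattering
through the angle $\alpha$. Its width is $\alpha_0=1/k_F\lambda$, and it is
normalized by
\[
\Gamma_q=\int w\,d\alpha=\frac1{2\tau},\qquad
\Gamma=\int w\,(1-\cos\alpha)\,d\alpha=\frac1{2\tau_{tr}} .
\]
We will see that each node is spread over the angle
$\ell=(\Gamma/2\Delta_0)^{1/3}$, and we consider $\alpha_0\ll\ell\ll1$. The damping
at the node is then $\gamma\simeq\Gamma_q$, and
$v_1/\lambda\gamma\sim(\alpha_0/\ell)^3$. Thus $\alpha_0\ll\ell$ is the
quasi-one-dimensional condition of Ref.~\cite{Bal}. We find at $T=0$
\begin{equation}
\sigma\simeq C\,\sigma_0\,e^{S},\qquad S=\int_0^{\pi/2}p(\phi)\,d\phi ,
\label{main}
\end{equation}
where $p(\phi)>0$ is the root of
\begin{equation}
\Lambda(p)\equiv\int_{-\pi}^{\pi}w(\alpha)\,(\cosh p\alpha-1)\,d\alpha
=\Delta(\phi).
\label{Lam}
\end{equation}
The prefactor does {\em not} depend on the strength, range or concentration of
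the impurities. It is $C=2\pi(\nu/A)^2$, with $A$ and $\nu$ defined by the
parameter-free problem
\begin{equation}
U''=x\sin U,\quad U(0)=\frac\pi2,\quad U\simeq A\Ai(x)\ \ (x\to\infty),\quad
\nu=\int_0^\infty\!\sin U\,dx ,
\label{U}
\end{equation}
where $0<U\le\pi/2$. We will show that $0.41<C<0.54$ and $1.14<\nu<1.36$.

When collisions are frequent, $\Gamma_q\gg\Delta_0$, one has
$\Lambda=\Gamma p^2$ and
\begin{equation}
\sigma\simeq C\sigma_0\exp\Big(b_0\sqrt{\Delta_0/\Gamma}\Big),\qquad
b_0=\int_0^{\pi/2}\!\sqrt{\sin2\phi}\,d\phi=1.198\ldots
\label{diff}
\end{equation}
Precisely, Eq.~(\ref{diff}) is the limit $\alpha_0\to0$ at fixed
$\Gamma/\Delta_0$, followed by $\Gamma/\Delta_0\to0$. Equation~(\ref{main}) is the
limit $\alpha_0\to0$ at fixed $\Gamma_q/\Delta_0$. In both cases $\sigma$ far
{\em exceeds} the normal state value $\sigma_n=\pi\sigma_0\Delta_0/2\Gamma$, and the
residual density of states is
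\begin{equation}
N(0)/N_0\simeq 4\nu\ell/\pi\ \propto\ n_{imp}^{1/3}.
\label{dos}
\end{equation}
If a weak, slowly varying large angle rate $w_t(\alpha)$ is also present, the two
mechanisms of relaxation add:
\begin{equation}
\frac{\sigma_0}{\sigma}\simeq\frac{e^{-S}}{C}
+\frac{2\,[w_t(\pi/2)+w_t(\pi)]}{\Delta_0}.
\label{two}
\end{equation}

To understand these results, note that the range limits the momentum transfer in
{\em one} collision, but not the distance covered in many. Quasiparticles
therefore diffuse along the Fermi surface, and their motion in momentum space is
one-dimensional. All states near one node carry nearly the same current. The
current can decay only when a quasiparticle reaches another node, and at zero
energy it has to pass under the gap to get there. The quantity $p$ is the decay
rate of its distribution under this barrier.

ii)~Our assumptions are the following. The Fermi energy is sent to infinity
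first, at fixed $k_F\lambda$ and $\Gamma/\Delta_0$, so that $\lambda$ is short
compared with the coherence length and the mean free path. We use the
self-consistent $T$-matrix approximation with all its ladder corrections.
Scattering is elastic, Fermi liquid corrections are omitted, and $\Delta_0$ is the
actual gap of the impure sample. An impurity is described by its normal state
phase shifts $\delta_m=\delta_{-m}$. Its amplitude and rate are
\begin{equation}
f(\alpha)=\sum_m(e^{2i\delta_m}-1)e^{im\alpha},\qquad
w(\alpha)=\frac{n_{imp}}{8\pi^2N_0}\,|f(\alpha)|^2 ,
\label{w}
\end{equation}
with $N_0$ the density of states per spin.

In iii) the phase shifts are arbitrary. From iv) on we take
$\delta_m=d(m\alpha_0)$, where $d$ is a fixed even function, smooth enough that
$f$ decays faster than any exponential of $|\alpha|/\alpha_0$. An example is
$d(y)=d_0e^{-y^2}$, the eikonal phase of a potential $\propto e^{-r^2/\lambda^2}$.
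The size of $d$ is not restricted, and $d_0=\pi/2$ describes a unitary impurity
with a smooth momentum cutoff $1/\lambda$.

Within this scheme, iii) is exact and iv) is a gradient expansion. In v) we prove
Eq.~(\ref{diff}) and the bounds on $C$ from the resulting differential equation.
In vi) we derive Eqs.~(\ref{main}) and (\ref{two}) by matched asymptotic
expansions, for which we give no rigorous error bounds.

iii)~We first write the ladder sum as a difference of two static
susceptibilities. With $H=(\xi+V)\tau_3+\Delta\tau_2$ the Green function is
\[
G(i\omega)={\cal G}\tau_3,\qquad
{\cal G}=(i{\bf h}\cdot{\boldsymbol\tau}-\xi-V)^{-1},\qquad
{\bf h}=(\Delta,0,\omega).
\]
The Kubo formula at $T=0$ reads, per unit area,
\[
\sigma=\frac{e^2}{2\pi}\,{\rm Re}\,\Tr\big[v_xG^Rv_xG^A-v_xG^Rv_xG^R\big].
\]
Since $\tau_1H\tau_1=-H$, we have $G^A=-\tau_1G^R\tau_1$ at zero energy, a
standard consequence of chiral symmetry~\cite{ASZ}. Using
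$\tau_3\tau_1=i\tau_2$ we get
\[
\sigma=\frac{e^2}{2\pi}\,{\rm Re}\,
\Tr\big[(v_x\tau_2{\cal G})^2-(v_x\tau_3{\cal G})^2\big]_{\omega\to0^+}.
\]
Each term is the derivative of $\Tr(iv_x\tau_j{\cal G})$ with respect to a field
$\delta h_j\propto v_x$. The contributions of large $\xi$ cancel in the
difference, so we may integrate over $\xi$ first. Define
$\hat g={\bf n}(\phi)\cdot{\boldsymbol\tau}=(i/\pi)\int{\cal G}\,d\xi$, where
${\bf n}$ is a unit vector and $N(0)/N_0$ is the angular average of $n_3$. Then
$\Tr(iv_x\tau_j{\cal G})=N_0\int v_xn_j\,d\phi$. Put $v=\cos\phi$ and
$(y,y')=\int_0^{2\pi}yy'\,d\phi$. As $\sigma_0=e^2N_0v_F^2/\pi\Delta_0$, we obtain
\begin{equation}
\frac{\sigma}{\sigma_0}=\frac{\Delta_0}{2}(\chi_2-\chi_3),\qquad
\chi_j=\frac{d}{d\epsilon}(v,n_j)\quad\mbox{for}\quad
\delta h_j=\epsilon v .
\label{kubo}
\end{equation}
Differentiating the {\em self-consistent} ${\bf n}$ generates the complete
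ladder~\cite{Baym}. The gap does not respond, because the perturbation is odd
under $\phi\to\phi+\pi$.

Let $K$ be the operator on the Fermi surface with eigenvalues $\tan\delta_m$. The
$T$-matrix is $\pi N_0t=-(1-iK\hat g)^{-1}K$, and
$\Sigma=n_{imp}t(\phi,\phi)$. The scalar part of $\Sigma$ only shifts $\xi$. The
remaining part $\Sigma_v$ replaces ${\bf h}$ by $\tilde{\bf h}$, where
$\tilde{\bf h}\cdot{\boldsymbol\tau}={\bf h}\cdot{\boldsymbol\tau}+i\Sigma_v$, and
${\bf n}$ is parallel to $\tilde{\bf h}$. Since
$\delta\ln\det(1-iK\hat g)=i\pi N_0\Tr(t\,\delta\hat g)$, we have
$\tilde{\bf h}=\delta\Phi/\delta{\bf n}$, with the known
functional~\cite{TKR,EV}
\begin{equation}
\Phi=\int{\bf h}\cdot{\bf n}\,d\phi+\frac{n_{imp}}{N_0}\ln\det(1-iK\hat g).
\label{Phi}
\end{equation}
Self-consistency means that $\Phi$ is stationary under the constraint
$|{\bf n}|=1$.

The kernel of $K$ is real and symmetric. Hence the determinant is real, and
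transposition shows that it is even in $n_2$. The equilibrium solution is
${\bf n}=(s,0,c)$, with $s=\sin\theta$ and $c=\cos\theta>0$. The second variation
does not mix $y=\delta n_2$ with $\delta\theta$, and we write it as
$-\frac12(y,My)-\frac12(\delta\theta,L\,\delta\theta)$. The field $\delta h_2$
couples to $y$, and $\delta h_3$ couples to $-s\,\delta\theta$. Therefore
\begin{equation}
\chi_2=(v,M^{-1}v),\qquad \chi_3=(vs,L^{-1}vs).
\label{chi}
\end{equation}
At $\omega=0$ the functional is invariant under rotations about axis 1. This
gives the Ward identity
\begin{equation}
Mc=0 .
\label{ward}
\end{equation}
The zero mode is even under $\phi\to\phi+\pi$ and does not enter $\chi_2$. As a
check, for point impurities $M=L=(\gamma^2+\Delta^2)^{1/2}$ on odd functions.
Then $\chi_2-\chi_3=\int v^2\gamma^2(\gamma^2+\Delta^2)^{-3/2}d\phi\to2/\Delta_0$,
which is Lee's result.

iv)~Next we reduce Eq.~(\ref{Phi}) for wide impurities {\em without} expanding in
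their strength. Let $P_\pm=(1\pm\hat g)/2$, and let $e^{2i\hat\delta}$ be the normal
state scattering matrix. Then
\[
1-iK\hat g=(1-iK)\,(P_++e^{2i\hat\delta}P_-).
\]
The first factor does not depend on ${\bf n}$. The second is block triangular,
and its determinant is that of $P_-e^{2i\hat\delta}P_-$ on the range of $P_-$. By
unitarity the modulus of this determinant is $\det(1-R^\dagger R)^{1/2}$, where
$R=P_+e^{2i\hat\delta}P_-$. Up to a constant, the impurity term is therefore
\begin{equation}
\Phi_{imp}=\frac{n_{imp}}{2N_0}\Tr\ln(1-R^\dagger R).
\label{R}
\end{equation}
The kernel of $R$ is $f(\phi-\phi')P_+(\phi)P_-(\phi')/2\pi$, and the matrix
$P_+(\phi)P_-(\phi')$ has norm $|{\bf n}(\phi)-{\bf n}(\phi')|/2$. The Schur test
gives
\[
\|R\|\le\frac12\max|\partial_\phi{\bf n}|\int|\alpha f(\alpha)|\,
\frac{d\alpha}{2\pi}=O(\alpha_0\max|\partial_\phi{\bf n}|).
\]
With relative error $O(\|R\|^2)$ we may keep the first term of the logarithm:
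\begin{equation}
\Phi_{imp}\simeq-\frac14\iint w(\phi-\phi')\,
|{\bf n}(\phi)-{\bf n}(\phi')|^2\,d\phi\,d\phi' .
\label{Heis}
\end{equation}
This has the Born form, but it contains the {\em exact} cross section~(\ref{w}).
The small parameter is $(\alpha_0/\ell)^2$ and not the phase shift.

For $\alpha_0\to0$ at fixed $\Gamma$, Eq.~(\ref{Heis}) becomes
$-(\Gamma/2)\int(\partial_\phi{\bf n})^2d\phi$. The first variation of $\Phi$ gives
an equation of the Usadel type~\cite{Usadel}, with the angle in place of
position:
\begin{equation}
\Gamma\theta''+\Delta\cos\theta-\omega\sin\theta=0 .
\label{us}
\end{equation}
The second variation at $\omega=0$ gives
\[
L=-\Gamma\partial_\phi^2+\Delta s,\qquad M=L-\Gamma\theta'^2 .
\]
In terms of $s$ the integrand of $\Phi$ is
$\Delta s+\omega(1-s^2)^{1/2}-\Gamma s'^2/2(1-s^2)$, which is strictly concave for
$\omega>0$. The solution with $c>0$ is therefore unique and maximizes $\Phi$. It
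has the symmetry and the sign of $\Delta$, and these properties persist as
$\omega\to0$.

The zero mode~(\ref{ward}) lets us invert $M$. For $y=c\psi$ one has
$cMy=-\Gamma(c^2\psi')'$. The equation $My=v$ integrates to
$\Gamma c^2\psi'=-J$, where the constant is fixed by periodicity of $\psi$.
Integrating $(v,c\psi)$ by parts, we find
\begin{equation}
\chi_2=\frac4\Gamma\int_0^{\pi/2}\frac{J^2}{c^2}\,d\phi,\qquad
J(\phi)=\int_0^\phi c(\phi')\cos\phi'\,d\phi' .
\label{quad}
\end{equation}
Also $L\ge\Delta s\ge0$, so that
\begin{equation}
0\le\chi_3\le\int_0^{2\pi}\frac{s}{\Delta}\,d\phi .
\label{chi3}
\end{equation}
These formulas hold for any $\Gamma/\Delta_0$. For $\Delta_0\to0$ they give
$\chi_2=\pi/\Gamma$ and $\chi_3=0$, that is $\sigma=\sigma_n$.

v)~We now take $\ell\to0$ in Eqs.~(\ref{us})--(\ref{chi3}). Put
$u=\pi/2-\theta$, $x=\phi/\ell$ and $x_m=\pi/4\ell$, so that $c=\sin u$. Between the
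node and the antinode,
\begin{equation}
u''=q\sin u,\qquad q=\frac{\sin2\ell x}{2\ell},\qquad
u(0)=\frac\pi2,\qquad u'(x_m)=0 .
\label{u}
\end{equation}
The function $u$ is positive, convex and decreasing, and
$\int_0^{x_m}\sqrt q\,dx=S/2$ with $S=b_0\sqrt{\Delta_0/\Gamma}$.

Since $q\ge2x/\pi$ and $\sin u\ge2u/\pi$, we have $u''\ge u$ for $x\ge3$.
Comparison with $\cosh(x_m-x)$ gives
\begin{equation}
u\le\pi e^{3-x}
\label{dec}
\end{equation}
for all small $\ell$. Hence $u'$ and $u''$ are uniformly bounded, and every limit
of $u$ is a decaying solution of $U''=x\sin U$ with $U(0)=\pi/2$. There is only
one such solution in $[0,\pi/2]$: the sine is increasing there, so the difference
of two solutions cannot have a positive maximum. Thus $u\to U$, and dominated
convergence gives Eq.~(\ref{dos}). It also shows that $J=O(\ell)$ everywhere, and
that $J/\ell\to\nu$ for $x\ge x_1$ when first $\ell\to0$ and then $x_1\to\infty$.
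The node at $\pi/2$ adds only $O(\ell^2)$ to $J$, because $\cos\phi$ vanishes
there.

To control $1/c^2$ under the barrier we compare $u$ with the linear equation
$y''=qy$. By Langer's approximation for a simple turning point~\cite{Olver},
this equation has on $[0,x_m]$ two solutions
\[
y_1\simeq(\zeta/q)^{1/4}\Ai(\zeta),\qquad y_2\simeq(\zeta/q)^{1/4}\Bi(\zeta),
\qquad \tfrac23\zeta^{3/2}=\int_0^x\!\sqrt q\,dx ,
\]
with uniform relative error $O(1/S)$ and corresponding formulas for the
derivatives. Their Wronskian tends to $1/\pi$. The combination
$y=y_1+\kappa y_2$ with $y'(x_m)=0$ has
$\kappa\simeq y_1(x_m)/y_2(x_m)\simeq e^{-S}/2$. It is positive and decreasing,
and it tends to $\Ai(x)$ at fixed $x$. From $(y_2/y)'\simeq1/\pi y^2$ we get
\begin{equation}
\int_0^{x_m}\frac{dx}{y^2}\simeq\frac{\pi}{2\kappa}\simeq\pi e^{S}.
\label{inty}
\end{equation}

The ratio $\rho=u/y$ obeys $(y^2\rho')'=-qy(u-\sin u)$ and $\rho'(x_m)=0$. Integrate
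from $x$ to $x_m$, and use $0\le u-\sin u\le u^3/6$ together with the fact that
$yu$ decreases. The result is
\begin{equation}
0\le\frac{\rho'}{\rho}\le\frac16\int_x^{x_m}qu^2\,dx
\le{\rm const}\,(1+x)e^{-2x},
\label{rho}
\end{equation}
where the constant does not depend on $\ell$, by Eq.~(\ref{dec}). The same
estimate holds for $U/\Ai$, which therefore increases to a finite limit $A$. At
fixed $x_1$ we have $\rho(x_1)\to U(x_1)/\Ai(x_1)$. By Eq.~(\ref{rho}), $\rho$ changes
by a relative amount $O(x_1e^{-2x_1})$ over the rest of the interval. Hence
$c/y\to A$ uniformly on $[x_1,x_m]$ when first $\ell\to0$ and then
$x_1\to\infty$.

The region $x<x_1$ and its mirror image contribute $O(1)$ to $\int dx/c^2$, which
is negligible beside $e^S$. Equations (\ref{quad}) and (\ref{inty}) now give
\begin{equation}
\chi_2\simeq\frac4\Gamma\,(\nu\ell)^2\,\ell\,\frac{2\pi e^S}{A^2}
=\frac{4\pi\nu^2}{A^2\Delta_0}\,e^S .
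\label{chi2}
\end{equation}
Convexity of $u$ gives $s\le\min(1,|u'(0)|x)$, so Eq.~(\ref{chi3}) implies
$\chi_3=O(\Delta_0^{-1}\ln\ell^{-1})$. Inserting these two results into
Eq.~(\ref{kubo}) proves Eq.~(\ref{diff}).

The constant can be bounded without solving Eq.~(\ref{U}). Let
$\eta=\Ai(x)/\Ai(0)$. Since $U/\Ai$ increases,
\[
\pi\eta/2\le U\le A\Ai .
\]
For the opposite bounds put $z=\tan(U/4)$ and $z_0=\tan(\pi/8)$. Then
$\sin U=4z\,r(z)$ with $r=(1-z^2)/(1+z^2)^2$, and $1-\cos U=8z^2/(1+z^2)^2$.
Equation~(\ref{U}) gives
$U'^2=2\int_x^\infty x'\sin U\,|U'|\,dx'\ge2x(1-\cos U)$. Therefore
\[
z''=(1+z^2)\left(\frac{U''}4+\frac{zU'^2}8\right)\ge xz .
\]
The Wronskian $z'\Ai-z\Ai'$ is thus increasing. It vanishes at infinity, so
$z/\Ai$ decreases and
\[
A\Ai/4\le z\le z_0\eta .
\]
On $[0,z_0]$ the function $r$ is decreasing and concave, with $r(z_0)=1/4z_0$.
Combining the inequalities, we get
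\[
1-\Big(1-\frac1{4z_0}\Big)\eta\ \le\ \frac{\sin U}{A\Ai}\ \le\
\frac{\sin(\pi\eta/2)}{\pi\eta/2}.
\]
We average this with the weight $3\Ai(x)\,dx$, which has unit mass. The mean of
$\eta$ is $3\Ai'(0)^2/\Ai(0)=0.5660$, and the right side is concave in $\eta$.
Jensen's inequality gives $0.775<3\nu/A<0.874$, and hence $0.41<C<0.54$. At $x=0$
the same bounds give $\pi/2\le A\Ai(0)\le4z_0$, and hence $1.14<\nu<1.36$.

vi)~Now let $\Gamma_q/\Delta_0$ be fixed as $\alpha_0\to0$. Then
$\ell\sim\alpha_0^{2/3}\gg\alpha_0$, so Eq.~(\ref{U}) still describes each node.
Under the barrier, however, $p\alpha_0\sim1$ and the diffusion approximation
fails. There ${\bf n}$ differs from $(\pm1,0,0)$ by an exponentially small amount,
and the kernel of $R$ is of first order in this difference. Equation~(\ref{Heis})
therefore remains valid at any impurity strength, and $c$ obeys the linear
equation
\begin{equation}
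My=|\Delta|y+\int w(\alpha)\,[y(\phi)-y(\phi+\alpha)]\,d\alpha=0 .
\label{lin}
\end{equation}

We substitute $y=B\exp(-\int p\,d\phi)$ and expand
\[
y(\phi+\alpha)\simeq y(\phi)\,e^{-p\alpha}(1+\alpha B'/B-p'\alpha^2/2).
\]
The leading order is Eq.~(\ref{Lam}). The next order is
$\Lambda'B'/B+\Lambda''p'/2=0$, so that $B\propto\Lambda'(p)^{-1/2}$. Single long
jumps are negligible, because $w$ decays faster than any exponential. Close to
the node $\Lambda'=2\Gamma p$, and
$A\Ai(\phi/\ell)\simeq A(4\pi p\ell)^{-1/2}\exp(-\int_0^\phi p)$. Matching gives
$c=a+b$, where the tails of the two nodes are
\[
a=\frac{a_0}{\sqrt{\Lambda'}}\,e^{-\int_0^\phi p},\qquad
b=\frac{a_0}{\sqrt{\Lambda'}}\,e^{-\int_\phi^{\pi/2}p},\qquad
a_0^2=\frac{A^2\Gamma}{2\pi\ell}.
\]

By Eqs.~(\ref{Heis}) and (\ref{ward}), for $y=c\psi$ we have
\begin{equation}
(y,My)=\frac12\iint w(\phi-\phi')\,c(\phi)c(\phi')\,
[\psi(\phi)-\psi(\phi')]^2\,d\phi\,d\phi' .
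\label{dir}
\end{equation}
This is the dissipation in a resistor network, which we treat as in Kramers'
escape problem~\cite{Kramers}. The conductance within a node is exponentially
larger than that of a barrier. So $\psi$ takes a constant value $\psi_j$ on the
node at $\phi_j=j\pi/2$, whose weight is $\mu=\int c\,d\phi=2\nu\ell$. Under the first
barrier $y=\psi_0a+\psi_1b$. The flux through any point $\phi_*$ of this barrier is
$Q(\psi_0-\psi_1)$, where
\begin{align*}
Q&=\iint_{\phi<\phi_*<\phi'}w(\phi'-\phi)\,
[a(\phi)b(\phi')-b(\phi)a(\phi')]\,d\phi\,d\phi'\\
&\simeq ab\int_0^\pi2\alpha\,w(\alpha)\sinh p\alpha\,d\alpha
=ab\,\Lambda'(p)=a_0^2\,e^{-S}.
\end{align*}
By symmetry $\psi_j=\psi_0\cos\phi_j$, and
\[
\chi_2=\max_y\,[2(v,y)-(y,My)]
=\max_{\psi_0}\,[4\mu\psi_0-4Q\psi_0^2]=\mu^2/Q .
\]
This is again Eq.~(\ref{chi2}), now with the action of Eq.~(\ref{main}). The
operator $L$ has the same local form as before at the nodes and is at least
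$|\Delta|$ under the barriers, so $\chi_3$ remains logarithmic. This gives
Eq.~(\ref{main}).

For weak Gaussian impurities, for example,
$\Lambda=\Gamma_q(e^{p^2\alpha_0^2/2}-1)$ and
\begin{equation}
S=k_F\lambda\int_0^{\pi/2}
\Big[2\ln\Big(1+\frac{\Delta_0}{\Gamma_q}\sin2\phi\Big)\Big]^{1/2}d\phi .
\end{equation}
Here $\ln\sigma$ is {\em linear} in $k_F\lambda$ and depends on concentration. The
dilute limit formula of Ref.~\cite{DL} would give
$\ln\sigma\propto(k_F\lambda)^2$ for the same potential, because it allows only
direct jumps between nodes.

Direct jumps matter when there is additional Born scattering with a slowly
varying rate $w_t$. For $w_t\ln\ell^{-1}\ll\Delta_0$ it does not change the nodal
profile and can be included in Eq.~(\ref{dir}) to first order. It adds a
conductance $\mu^2w_t(\pi/2)$ between adjacent nodes and $\mu^2w_t(\pi)$ between
opposite ones. Then $Q\to Q+\mu^2[w_t(\pi/2)+w_t(\pi)]$, which gives
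Eq.~(\ref{two}).

Point impurities of density $n_p$ and any phase shift $\delta_p$ are covered as
well. They add $(n_p/N_0)\ln(\cot^2\delta_p+\langle{\bf n}\rangle^2)$ to $\Phi$, where
the brackets denote the angular average. An odd perturbation leaves
$\langle{\bf n}\rangle$ unchanged at first order, so they act as a constant rate
\[
w_t=\frac{n_p}{2\pi^2N_0}\,\frac1{\cot^2\delta_p+(4\nu\ell/\pi)^2}.
\]
When the second term of Eq.~(\ref{two}) dominates, a Born tail of the wide
impurities themselves gives $\sigma\propto1/n_{imp}$, and unitary point
impurities give $\sigma\propto n_{imp}^{2/3}/n_p$. An inverse dependence on
concentration, as proposed in Ref.~\cite{Bal}, thus does occur in the
quasi-one-dimensional regime. Its coefficient is set by large angle scattering,
and the conductivity lies {\em above} $\sigma_0$.

vii)~The results are asymptotic, and I have not compared them with data. The
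natural candidates are materials with smooth out-of-plane disorder, such as
Bi-2212 and Tl-2201~\cite{NH,Broun}. Zn would enter there as a point impurity
through Eq.~(\ref{two}), as in the two-species model of Ref.~\cite{NH}. In real
cuprates $k_F\lambda$ is only moderately large, and umklapp and inelastic
processes will compete with tunneling once $e^{S}$ is large. Strong impurities
with a sharp edge have power law tails in $f(\alpha)$. They are described by
Eqs.~(\ref{kubo})--(\ref{chi}) but not by Eq.~(\ref{main}). Impurities as wide as
the coherence length~\cite{ASG} and interference corrections~\cite{ASZ} lie
outside the approximation used here. The most direct test would be the residual
microwave conductivity of a series of samples with increasing smooth disorder
and little large angle scattering. For frequent collisions $\ln(\sigma/\sigma_0)$
should be linear in $(\Delta_0\tau_{tr})^{1/2}$, while $N(0)/N_0$ grows as
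$(\Delta_0\tau_{tr})^{-1/3}$.

\end{document}
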